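\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Noise Threshold for Proper Fourier Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper algorithm for Fourier interpolation observes a noisy sum of $k$ exponentials with real frequencies on $[-1,1]$ and must return a sum of the same kind. We show that efficient proper algorithms need exponentially small noise. Under the randomized Exponential Time Hypothesis, for every $\gamma>0$, returning $k+k^{1-\gamma}$ real frequencies with relative error $k^{-\gamma}$ takes time $k^{(\log k)^{1-o(1)}}$, even when the bandwidth is $O(k)$ and the relative noise is
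\[
\exp(-k^{1-\gamma}).
\]
At noise $\exp(-Ck\log k)$, a version of Prony's method solves the same problem in polynomial time with $k$ frequencies, so the exponent is optimal. Improper algorithms, in contrast, amplify the noise by only a constant factor. Our theorem also rules out fully polynomial proper interpolation and accurate estimation of the number of frequencies.
\end{abstract}

\section{Introduction}
Fitting a sum of exponentials
\[
g(t)=\sum_{j=1}^k c_je^{i\lambda_jt},\qquad \lambda_j\in[-F,F],
\]
to observed data is one of the oldest problems in signal processing. We write $\Tcal_k$ for the set of sums of at most $k$ exponentials with real frequencies. Prony's method~\cite{Prony} recovers $g$ from $2k$ exact samples, but it is very sensitive to noise. Part of this sensitivity is intrinsic: without a frequency gap, exponentially small noise can hide the individual frequencies~\cite{Moitra}.

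The signal itself can still be learned. Given access to $y=g+\zeta$ on $[-1,1]$, the algorithm of Chen, Kane, Price, and Song~\cite{CKPS} finds $\tilde g$ with
\begin{equation}\label{eq:ckps}
\|\tilde g-g\|_2\le O(\|\zeta\|_2)+\epsilon\|g\|_2
\end{equation}
in time $\operatorname{poly}(k,\log F,\log(1/\epsilon))$. The number of samples was reduced to $\widetilde O(k^4)$ in~\cite{SSWZ}. It then fell to $\widetilde O(k^3)$ by combining~\cite{CCSWa} with Zhang's extrapolation bound~\cite{Zhang}. Cai, Chen, Shao, and Wang~\cite{CCSWb} have now reached $\widetilde O(k)$ samples and time at fixed accuracy.

These algorithms are \emph{improper}: their output does not lie in $\Tcal_k$. They therefore leave open the robust form of Prony's problem:
\begin{center}
\emph{How much noise can an efficient algorithm tolerate if it must output about $k$ frequencies?}
\end{center}

Li, Liu, and Moitra~\cite{LLM} obtained $\widetilde O(k)$ output frequencies for signals with bounded amplitudes, and asked whether their sparsity bounds can be improved. The known proper algorithms search over a net of frequencies~\cite{CP}; the one in~\cite{CCSWb} takes time $\widetilde O(k)^{O(k)}$ at fixed accuracy. Hardness results for sparse regression~\cite{Natarajan} do not apply, because they design the dictionary, whereas here the dictionary is fixed.

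We show that, for inverse-polynomial accuracy, no efficient algorithm is much more stable than Prony's. Below, ETH is the randomized Exponential Time Hypothesis. The computational model is described in Section~\ref{sec:prelim}.

\begin{theorem}[Lower bound for proper interpolation]\label{thm:main}
Assume ETH and fix $0<\gamma<1$. Suppose an algorithm is given $k$ and query access to $y=g+\zeta$, where $g\in\Tcal_k$ has frequencies in $[-3k,3k]$ and
\[
\|\zeta\|_\infty\le \exp(-k^{1-\gamma})\,\|g\|_2 .
\]
Suppose that with probability $2/3$ it outputs $\tilde g\in\Tcal_{k+k^{1-\gamma}}$ with $\|\tilde g-g\|_2\le k^{-\gamma}\|g\|_2$. Then its running time is not
$\exp\bigl(o((\log k)^2/(\log\log k)^4)\bigr)$.
\end{theorem}

The output frequencies may be any real numbers, and the output amplitudes are unrestricted. A quantitative form of Prony's method shows that the noise level is essentially optimal.

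\begin{theorem}[Matching upper bound]\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $F\ge1$ and $0<\epsilon<1/2$, let $g\in\Tcal_k$ have frequencies in $[-F,F]$, and suppose $\|\zeta\|_2\le(\epsilon/(kF))^{Ck}\|g\|_2$. Then in time $\operatorname{poly}(k,\log(F/\epsilon))$ one can find, with probability $2/3$, a signal $\tilde g\in\Tcal_k$ with $\|\tilde g-g\|_2\le\epsilon\|g\|_2$.
\end{theorem}

Thus, for $F=3k$ and $\epsilon=k^{-\gamma}$, polynomial-time proper interpolation needs data with $k^{1\pm o(1)}$ accurate bits. By~\eqref{eq:ckps}, improper interpolation needs only $O(\log k)$ bits. Our lower bound says nothing about a fixed constant accuracy, and it uses that the output frequencies are real.

\subsection{Consequences of the lower bound}
The first consequence is that~\eqref{eq:ckps} has no efficient proper analogue. This remains true if we allow time polynomial in $1/\epsilon$ and an almost exponential approximation ratio.

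\begin{corollary}[No fully polynomial proper interpolation]\label{cor:fptas}
Assume ETH and fix $0<\gamma<1$. No algorithm running in time $\operatorname{poly}(k,F,1/\epsilon)$ outputs, with probability $2/3$, a signal $\tilde g\in\Tcal_{(1+\epsilon)k}$ with
\[
\|\tilde g-g\|_2\le \exp(k^{1-\gamma})\,\|\zeta\|_2+\epsilon\|g\|_2 .
\]
\end{corollary}

The second concerns model order selection, where one only asks how many frequencies are needed to explain the data.

\begin{corollary}[Model order selection]\label{cor:order}
Assume ETH and fix $0<\gamma<1$. No $\operatorname{poly}(k)$-time algorithm, given $y\ne0$ with $\|y\|_\infty\le k\|y\|_2$, distinguishes
\[
\dist_{L^2}(y,\Tcal_k)\le \exp(-k^{1-\gamma})\|y\|_2
\qquad\text{from}\qquad
\dist_{L^2}(y,\Tcal_{k+k^{1-\gamma}})\ge k^{-\gamma}\|y\|_2 .
\]
\end{corollary}

\subsection{Technical overview}
We encode a 3-CNF formula with $n$ clauses in a signal with $\log k=O(\sqrt n\log^2n)$.

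\subsubsection{Real frequencies force a binary choice}
The cubic
\[
\tfrac{1+\sigma}2(u+1)^3+\tfrac{1-\sigma}2(u-1)^3
\]
has only real roots exactly when $\sigma=\pm1$. We place a small, slightly perturbed copy of its roots at each integer $j$, with parameter $\sigma_j$ and size proportional to a weight $\rho_j$. The amplitudes are the residues of an explicit meromorphic function. Shifting a contour shows that two choices of $(\sigma_j)$ give the same signal on the window if the sequences $(\rho_j\sigma_j)$ have the same low Fourier coefficients. So we can write down the signal without knowing any choice for which all frequencies are real. Finding such a choice means choosing signs for which a sequence $\alpha_j\pm\rho_j$ has a spectral gap.

\subsubsection{Hardness at inverse-polynomial precision}
With $m$ bits of precision, a single subset-sum constraint can be solved in time $2^{O(m)}$, which is polynomial in $k$. We fit about $m^2$ constraints into the same precision. An integer sequence of size $2^m$ and small bandwidth must be a polynomial, because its $m$-th differences are integers smaller than one. An integer-valued polynomial takes congruent values at $x$ and $x'$ modulo every large prime dividing $x-x'$. Hence $d$ well-chosen points carry $\binom d2$ independent congruences, and $d=O(\sqrt n)$ points suffice.

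The difference argument is the one behind P\'olya's theorem on integer-valued entire functions~\cite{Polya}. Splitting a formula into about $\sqrt n$ groups is familiar from other quasi-polynomial lower bounds~\cite{AIM}. Subset-sum problems with moment constraints also appear in the hardness of Reed--Solomon decoding~\cite{GV,GGG}.

\subsubsection{Reading the signs from an arbitrary fit}
A fit may have spare frequencies and need not resemble our construction. A dimension count in the style of Landau~\cite{Landau} gives a band-limited function that vanishes at all its frequencies and is large at some point of the band. We take this function to be a reproducing kernel, so that all its zeros are real, as in de Branges' theory~\cite{dB}. Near that point we show that it looks like our cubic at each integer. Its real zeros then supply the signs.

Finally, the only noise in a satisfiable instance comes from truncating the band. Taking a longer band makes this noise exponentially small, while an unsatisfiable instance incurs error throughout the band.

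\subsection*{Organization.}
Section~\ref{sec:prelim} fixes the model and lists the results we cite. Section~\ref{sec:signs} proves that choosing the signs is hard. Section~\ref{sec:lower} proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{The model.}
Norms of signals are taken on $[-1,1]$. An algorithm may ask for $y(t)$ at a rational point to any absolute precision. It outputs rational frequencies and amplitudes, and time is counted in bit operations. To fix the scale, we assume $1\le\|g\|_2\le k$ in both theorems.

By the sparsification lemma~\cite{IPZ}, ETH implies that for some $c_0>0$, no bounded-error algorithm decides satisfiability of 3-CNF formulas with $n$ clauses in time $2^{c_0n}$. We assume throughout that $n$ is large and that no clause repeats a variable.

\paragraph{Entire functions.}
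We write $\sinc z=\sin(z)/z$ and $\widehat h(t)=\int_\R h(\lambda)e^{-i\lambda t}d\lambda$. A function has \emph{type $\tau$} if it is entire of exponential type at most $\tau$. The space $PW_\tau$ of such functions in $L^2(\R)$ consists of those with $\widehat h$ supported in $[-\tau,\tau]$. Its reproducing kernel equals $\tau/\pi$ on the diagonal, and $\|h(\cdot+iY)\|_{L^2(\R)}\le e^{\tau|Y|}\|h\|_{L^2(\R)}$ for $h\in PW_\tau$. If $h$ has type $\tau$ and $|h(\lambda)|\le(1+|\lambda|)^s$ on $\R$ for some $s\in\Z$, the Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{eq:PL}
|h(z)|\le 2^{|s|}(1+|z|)^se^{\tau|\Im z|}.
\end{equation}

\paragraph{Cited results.}
\begin{fact}[Nikolskii inequality {\cite[Theorem 2.3]{Erdelyi}}]\label{fact:nik}
Every $g\in\Tcal_k$ satisfies $\|g\|_\infty\le O(k)\|g\|_2$.
\end{fact}

\begin{fact}[Extrapolation {\cite[Theorem 1.1]{Zhang}}]\label{fact:ext}
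Every $g\in\Tcal_k$ satisfies $|g(t)|\le O(k)\,(2|t|)^{4k}\|g\|_2$ for real $|t|\ge1$.
\end{fact}

\begin{fact}[Smooth numbers {\cite[Theorem III.5.1]{Tenenbaum}}]\label{fact:smooth}
For $X\ge Y\ge2$, the number of positive integers up to $X$ with no prime factor above $Y$ is $O(Xe^{-u/2})$, where $u=\log X/\log Y$.
\end{fact}

\section{Hardness of choosing signs}\label{sec:signs}
For an $N$-periodic sequence $\xi$ and $t\in\frac{2\pi}N\Z$, let $\widehat\xi(t)=\sum_{j=0}^{N-1}\xi_je^{-itj}$. We say that $\xi$ has \emph{gap $\beta$} if $\widehat\xi(t)=0$ whenever $|t|<\beta$.

\begin{proposition}[Signs with a spectral gap]\label{prop:signs}
From a formula with $n$ clauses one can compute, in time $N^{O(1)}$, an even integer $N=2^{\Theta(\sqrt n\log^2n)}$, numbers $\beta,\eta\in[N^{-2},10^{-4}]$, and $N$-periodic rational sequences with $|\alpha_j|\le N^2$ and $N^{-2}\le\rho_j\le N^2$. They have the following properties, where $\xi_j:=\alpha_j+\rho_j\sigma_j$.
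\begin{itemize}
\item[(a)] If the formula is satisfiable, there is a real $N$-periodic $\sigma$ with $\bigl||\sigma_j|-1\bigr|\le\eta^2$ for which $\xi$ has gap $\beta$.
\item[(b)] If it is unsatisfiable, then for every $\sigma:\Z\to\R$ with $\bigl||\sigma_j|-1\bigr|\le\eta$ there is a function $\psi$ of type $0.99\beta$ such that
\[
|\psi(\lambda)|\le\frac{N^3}{1+\lambda^2}\quad(\lambda\in\R),
\qquad
\Bigl|\sum_{j\in\Z}\psi(j)\xi_j\Bigr|\ge\frac12 .
\]
\end{itemize}
\end{proposition}

\subsection{From formulas to integer-valued polynomials}
\begin{lemma}[Pairwise constraints]\label{lem:pairs}
In polynomial time one can construct $d=\Theta(\sqrt n)$ disjoint groups of $O(d)$ bits and, for each $p\ne q$, an integer affine function $\ell_{pq}$ of the bits of group $p$ with values in $\{0,1,2,3\}$. The formula is satisfiable if and only if some setting of the bits has $\ell_{pq}=\ell_{qp}$ for all $p\ne q$.
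\end{lemma}

\begin{proof}
For each clause, create a vertex holding copies of its variables and a vertex holding two bits $s,s'$. Join them by an edge requiring that the sum of the literals equal $1+s+s'$. Between consecutive occurrences of a variable, insert a vertex holding one bit, with two edges requiring that it equal both copies. This simple graph has $\nu=O(n)$ vertices and degree at most $7$. Its constraints can be met exactly when the formula is satisfiable.

We use the greedy harmonious coloring argument (cf.~\cite{LM}). When coloring a vertex, forbid the colors already used $\lceil\sqrt\nu\rceil$ times, the colors used within distance two, and the colors already joined by an edge to the color of one of its neighbors. Only $O(\sqrt\nu)$ colors are forbidden, so a palette of size $d=\Theta(\sqrt n)$ suffices. No edge is monochromatic, and each pair of colors spans at most one edge. Take the color classes as the groups. Let $\ell_{pq}$ and $\ell_{qp}$ be the two sides of the constraint between classes $p$ and $q$, or zero if there is none.
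\end{proof}

Put $X=d^{\lceil40\log d\rceil}$.

\begin{lemma}[Private primes]\label{lem:primes}
There are distinct $x_1,\dots,x_d\in\{1,\dots,X\}$ such that, for all $p\ne q$, some prime $\mathfrak p_{pq}>d^4$ divides $x_p-x_q$ but divides no $x_p-x_{p'}$ with $p'\notin\{p,q\}$.
\end{lemma}

\begin{proof}
Choose the points independently and uniformly. By Fact~\ref{fact:smooth}, $x_p-x_q$ is zero or has no prime factor above $d^4$ with probability $O(d^{-5})$. Otherwise, let $\mathfrak p_{pq}$ be its largest prime factor. A third point is congruent to $x_p$ modulo this prime with probability at most $2d^{-4}$. The total failure probability is $O(1/d)$.
\end{proof}

We find such points by exhaustive search, in time $X^{O(d)}$. Add one extra bit $e_p$ to each group, and define
\[
Q_{pq}(x)=\prod_{p'\notin\{p,q\}}(x-x_{p'}),\qquad
Z_p=\sum_{q\ne p}\ell_{pq}\,Q_{pq}(x_p)+e_p\prod_{q\ne p}(x_p-x_q).
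\]
The extra bit only ensures that the integer affine function $Z_p$ is not constant.

\begin{lemma}[Polynomial encoding]\label{lem:poly}
If the formula is satisfiable, then for some setting of the bits, $P=\sum_{p<q}\ell_{pq}Q_{pq}\in\Z[x]$ satisfies $P(x_p)=Z_p$ for all $p$. Conversely, suppose that for some setting of the bits, a polynomial $P$ of degree less than $d^4$ is integer-valued on $\{1,\dots,X\}$ and satisfies $P(x_p)=Z_p$ for all $p$. Then the formula is satisfiable.
\end{lemma}

\begin{proof}
For the first claim, take $\ell_{pq}=\ell_{qp}$ and $e_p=0$. For the second, fix $p\ne q$ and work modulo $\mathfrak p=\mathfrak p_{pq}$. The polynomial $P$ is an integer combination of the $\binom{x-1}{l}$ with $l<d^4<\mathfrak p$. So its denominators are prime to $\mathfrak p$, and $P(x_p)\equiv P(x_q)$. All but one of the terms of $Z_p$ contain the factor $x_p-x_q$, and likewise for $Z_q$. Hence
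\[
\ell_{pq}Q_{pq}(x_p)\equiv\ell_{qp}Q_{pq}(x_q).
\]
Since $Q_{pq}(x_p)\equiv Q_{pq}(x_q)\not\equiv0$, we get $\ell_{pq}=\ell_{qp}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:signs}}
\noindent\textbf{Step 1: The construction.}
Choose $m=\Theta(d\log X)=\Theta(\sqrt n\log^2n)$ so that $2^m$ bounds the sum of the absolute values of the coefficients of each $Z_p$, and also bounds $3\sum_{p<q}|Q_{pq}(s)|$ for $|s|\le4X$. Note that $m<d^4$, that $X=2^{o(m)}$, and that $m=o(X)$. Put
\[
\eta=2^{-3m},\qquad M=2^{11m},\qquad N=8XM,\qquad \beta=0.95\pi/M.
\]
For each integer $s\in(-4X,4X]$ we make a \emph{register}, whose value $z_s$ is an affine function of its own $O(m)$ bits. If $s=x_p$, then $z_s=Z_p$. For the other $s\in[1,X]$, the bits encode in binary an arbitrary integer in $[-2^{m+1},2^{m+1})$. For the remaining $s$, they encode an arbitrary multiple of $2^{-10m}$ in that interval. Repeat this layout with period $8X$, using fresh bits.

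Replacing bits by signs, we may write
\[
(-1)^sz_s=a_s+\sum_{l=0}^{M-1}w_{s,l}\,\sigma_{sM+l},\qquad \sigma_j\in\{\pm1\}.
\]
Here $w_{s,l}\ge0$, $w_{s,0}\ge1/2$, $|a_s|+\sum_lw_{s,l}=O(2^m)$, and $w_{s,l}=0$ unless $l=O(m)$. Set $\rho_{sM+l}=w_{s,l}+M^{-2}$ and $\alpha_{sM}=a_s$. All other $\alpha_j$ are zero.

\medskip\noindent\textbf{Step 2: Satisfiable formulas.}
Let $P$ be the polynomial from the first part of Lemma~\ref{lem:poly}. Let $\chi$ be the convolution on $\Z$ of the indicator of $[-2X,2X]$ with the centered binomial distribution on $[-X,X]$. Then $0\le\chi\le1$, $\chi=1$ on $[-X,X]$, and $\chi=0$ outside $[-3X,3X]$. For $u_s=P(s)\chi(s)$ we have
\[
U(t):=\sum_su_se^{-ist}=P(i\partial_t)\Bigl(\cos^{2X}(t/2)\sum_{|s|\le2X}e^{-ist}\Bigr).
\]
Cauchy's estimate on discs of radius $1/X$ shows that $|U(t)|\le2^{O(m)}e^{-\Omega(X)}$ for real $t$ with $\dist(t,2\pi\Z)\ge\pi/20$.

Choose periodic signs so that $z_s=u_s$ on $[1,X]$ and $|z_s-u_s|\le2^{-10m}$ on the rest of $(-4X,4X]$. For $|t|<\beta$,
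\[
|\widehat\xi(t)|\le|U(tM+\pi)|+O\bigl(X(2^{-10m}+m2^m/M)\bigr)\le2^{-8m}.
\]
Let $\delta$ be the sequence supported on $M\Z$ with $\delta_{sM}=\frac1{8X}\sum_{|t|<\beta}\widehat\xi(t)e^{itsM}$. The points $t$ in this sum are distinct modulo $2\pi/M$. Therefore $\widehat\delta=\widehat\xi$ at each of them, and $|\delta_{sM}|\le2^{-8m}$. Subtract $\delta_{sM}/\rho_{sM}$ from $\sigma_{sM}$. This changes $\sigma$ by at most $2^{1-8m}\le\eta^2$ and gives $\xi$ gap $\beta$.

\medskip\noindent\textbf{Step 3: Unsatisfiable formulas.}
Round each $\sigma_j$ to its sign, and let $z_s$ be the resulting register values. By Lemma~\ref{lem:poly}, the integers $z_1,\dots,z_X$ are not the values of a polynomial of degree less than $m$. So for some $s_0\in[1,X-m]$, the $m$-th difference $\sum_s\binom m{s-s_0}(-1)^sz_s$ is a nonzero integer.

Fix a smooth $\vartheta$ that is supported in $[-0.92\pi,0.92\pi]$ and equals $1$ on $[-0.9\pi,0.9\pi]$. Define
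\[
\phi(\lambda)=\frac1{2\pi}\int\vartheta(t)(1+e^{-it})^me^{it\lambda}\,dt,
\qquad \psi(\lambda)=\phi(\lambda/M-s_0).
\]
Two integrations by parts give $|\phi(\lambda)|+|\phi'(\lambda)|=O(m^22^m)/(1+\lambda^2)$. Thus $\psi$ has the required type and decay. The numbers $\phi(s)-\binom ms$ are the Fourier coefficients of $(\vartheta-1)(1+e^{-it})^m$ on $[-\pi,\pi]$. Since $|1+e^{-it}|<0.32$ where $\vartheta\ne1$, their absolute values sum to $O(m^20.32^m)$. Consequently,
\[
\sum_j\psi(j)\xi_j=\sum_s\binom m{s-s_0}(-1)^sz_s+O\bigl(m^20.64^m\bigr)+O\bigl(m^24^m(\eta+m/M)\bigr).
\]
The last term accounts for the rounding, the offsets $l$, and the added weights $M^{-2}$. Both errors are $o(1)$, which proves (b).\qed

\section{Proof of the lower bound}\label{sec:lower}
\begin{proposition}[The reduction]\label{prop:red}
From a formula with $n$ clauses one can compute an integer $K=2^{\Theta(\sqrt n\log^2n)}$ with the following property. For every integer $R\ge K$ one can compute an integer $k\in[6KR,7KR]$ and evaluate, in time polynomial in $R$ and the precision, a function $y$ with $\|y\|_2\le K\sqrt k$ and $\|y\|_\infty\le Kk$ such that:
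\begin{itemize}
\item[(a)] if the formula is satisfiable, then $\|y-g\|_\infty\le2^{-R}$ for some $g\in\Tcal_k$ with frequencies in $[-3k,3k]$;
\item[(b)] if it is unsatisfiable, then $\|y-\tilde g\|_2\ge\sqrt k/K$ for every $\tilde g\in\Tcal_{(1+1/K)k}$.
\end{itemize}
\end{proposition}

Take the data of Proposition~\ref{prop:signs}, and set
\[
\kappa=N^{-12},\qquad r=N^{-c_1},\qquad K=N^{c_2},\qquad T=5\pi+0.995\beta.
\]
Here $c_1$ is a large absolute integer, and $c_2$ is an integer that is large in terms of $c_1$. The notation $O_*(\cdot)$ hides a fixed power of $N$ that does not depend on $c_1$ or $c_2$. We work on the window $[-T,T]$; the signal in the proposition is $t\mapsto y(Tt)$.

\subsection{The signal}
Let $a=3\sqrt{1+\eta/2+\eta^2/24}$ and $c=\frac83+\eta$. A direct calculation shows that the cubic
\[
p_\sigma(u)=(u+a\sigma)\bigl(u^2+\tfrac13\bigr)+cu
\]
has discriminant
\begin{equation}\label{eq:disc}
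\tfrac12\eta^3+\tfrac3{16}\eta^4-\tfrac43a^4(\sigma^2-1)^2.
\end{equation}
This is at least $\eta^3/4$ if $\bigl||\sigma|-1\bigr|\le\eta^2$, and at most $-100\eta^2$ if $\bigl||\sigma|-1\bigr|\ge\eta$.

Put $r_j=r\rho_j$ and $S(z)=\sin(\pi z)/\pi$. For a real $N$-periodic sequence with $v_j=O_*(r)$, define
\begin{gather*}
V_v(z)=\frac\pi N\sum_{j=0}^{N-1}v_j\cot\frac{\pi(z-j)}N,\qquad
\Phi_v(z)=1+V_v(z)+\sum_{j\in\Z}\frac{c\,r_j^2}{(z-j)^2+r_j^2/3},\\
G(z)=S(z)^2\prod_{j\in\Z}\Bigl(1+\frac{r_j^2}{3(z-j)^2}\Bigr),\qquad H_v=GS\Phi_v.
\end{gather*}
The function $V_v$ has residue $v_j$ at $j$. Both $G$ and $H_v$ are entire, $N$-periodic, and real on $\R$. The zeros of $G$ are the simple zeros $\omega_j^\pm=j\pm ir_j/\sqrt3$. When $\dist(z,\Z)\ge1/10$,
\begin{equation}\label{eq:far}
V_v=O_*(r),\qquad G=S^2\bigl(1+O_*(r^2)\bigr),\qquad H_v=S^3\bigl(1+V_v+O_*(r^2)\bigr).
\end{equation}
In particular, $G$ has type $2\pi$. Let $\Gamma_j$ be the circle $|z-j|=1/8$. By Rouch\'e's theorem, $H_v$ has three zeros inside each $\Gamma_j$ and no others. Separating the $j$-th terms gives, for $u$ in any fixed disc,
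\begin{equation}\label{eq:near}
(-1)^jr_j^{-3}H_v(j+r_ju)=(u+v_j/r_j)\bigl(u^2+\tfrac13\bigr)+cu+O_*(r).
\end{equation}
Hence $H_v(\omega_j^\pm)\ne0$. This value does not depend on $v$, because $SV_v$ is entire.

For an entire function $h$, let $\mu_{v,j}(h)$ be the sum of the residues of $h/(GH_v)$ at the zeros of $H_v$ inside $\Gamma_j$. That is,
\begin{equation}\label{eq:mu}
\mu_{v,j}(h)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{h}{GH_v}\,dz-\sum_\pm\frac{h(\omega_j^\pm)}{G'(\omega_j^\pm)H_v(\omega_j^\pm)}.
\end{equation}
Put $\mu_v=\sum_j\mu_{v,j}$. For $t\in\frac{2\pi}N\Z$, define
\[
m_v(t)=\frac1N\sum_{j=0}^{N-1}\mu_{v,j}(e^{itz}),\qquad
\Dcal_v(\lambda)=\sum_{|t|<5\pi+\beta}m_v(t)e^{-it\lambda}.
\]
By~\eqref{eq:far}--\eqref{eq:mu}, $\sup_\R|\Dcal_v|=O_*(r^{-4})$. Suppose $h$ has type less than $5\pi+\beta$ and decays like $|\lambda|^{-2}$ on $\R$. Poisson summation gives $\sum_lh(z+lN)=\frac1N\sum_t\widehat h(t)e^{itz}$, and therefore
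\begin{equation}\label{eq:poisson}
\mu_v(h)=\int_\R h\,\Dcal_v\,d\lambda.
\end{equation}

\begin{lemma}[A gap makes two signals equal]\label{lem:gap}
If $v-v'$ has gap $\beta$, then $\Dcal_v=\Dcal_{v'}$.
\end{lemma}

\begin{proof}
Expanding the cotangents in powers of $e^{\pm2\pi iz/N}$ gives $V_v-V_{v'}=O(e^{-\beta|\Im z|})$ as $|\Im z|\to\infty$. So
\[
\frac1{GH_v}-\frac1{GH_{v'}}=\frac{V_{v'}-V_v}{G^2S\,\Phi_v\Phi_{v'}}=O\bigl(e^{-(5\pi+\beta)|\Im z|}\bigr).
\]
In $m_v(t)-m_{v'}(t)$, the terms at $\omega_j^\pm$ cancel. Replace the $N$ circles by the boundary of $[-\frac12,N-\frac12]\times[-Y,Y]$. The vertical sides cancel by periodicity. For $|t|<5\pi+\beta$, the integrals over the horizontal sides tend to zero as $Y\to\infty$.
\end{proof}

From now on, $H,V,\mu,\Dcal$ without a subscript refer to the known sequence $v^0_j=-ar\alpha_j$. Put
\[
L=KR,\qquad W=8R/\kappa\le\kappa L/200,\qquad k=6L+6W+3.
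\]
Let $w$ be the convolution of $\mathbf 1_{[-L,L]}$ with the probability density proportional to $\sinc^{2R}(\kappa\lambda/(2R))$. Then $w$ has type $\kappa$ and $0\le w\le1$. The density is at most $(W/(4|\lambda|))^{2R}$, so
\begin{equation}\label{eq:w}
|w(\lambda)-\mathbf 1_{[-L,L]}(\lambda)|\le\frac{2\cdot16^{-R}W^4}{\bigl||\lambda|-L\bigr|^3}
\qquad\text{if }\bigl||\lambda|-L\bigr|\ge W.
\end{equation}
The signal is
\[
y(t)=\int_\R w(\lambda)\Dcal(\lambda)e^{i\lambda t}\,d\lambda,\qquad |t|\le T.
\]
Its norm bounds follow from $\int w=2L$, the bound on $\Dcal$, and Plancherel's theorem.

The function $y$ is a combination of $O(N)$ translates of $\widehat w$, which is a sinc function times a B-spline. Its coefficients $m_{v^0}(t)$ are given by~\eqref{eq:mu}. By periodicity, $G$ and $\Phi_{v^0}$ reduce to products and sums of $O(N)$ trigonometric functions. By~\eqref{eq:far}, the trapezoidal rule on $\Gamma_j$ converges exponentially. So $y$ can be evaluated in the stated time.

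\subsection{Satisfiable formulas}
Take $\sigma$ from Proposition~\ref{prop:signs}(a), and let $v_j=ar_j\sigma_j$. Then $v-v^0=ar\xi$ has gap $\beta$. Since $T+\kappa<5\pi+\beta$, Lemma~\ref{lem:gap} and~\eqref{eq:poisson} give
\[
y(t)=\mu_v\bigl(w(z)e^{itz}\bigr),\qquad |t|\le T.
\]
By~\eqref{eq:disc}, $p_{\sigma_j}$ has three real roots. They are bounded and $\Omega(\eta^{3/2})$ apart. Apply Rouch\'e's theorem to~\eqref{eq:near} on small discs centered at these roots. Each disc contains exactly one zero, which is real by conjugation symmetry. So all zeros $\lambda$ of $H_v$ are real and simple. The same estimates give $|G(\lambda)H_v'(\lambda)|^{-1}=O_*(r^{-4})$. Thus
\[
y(t)=\sum_{H_v(\lambda)=0}\frac{w(\lambda)}{G(\lambda)H_v'(\lambda)}e^{i\lambda t}.
\]
Let $g$ consist of the $k$ terms from the circles with $|j|\le L+W$. By~\eqref{eq:w}, the remaining terms sum to $O_*(r^{-4})W^216^{-R}\le2^{-R}$. After rescaling, the frequencies of $g$ are at most $T(L+W+1)\le3k$ in absolute value. This proves Proposition~\ref{prop:red}(a).

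\subsection{Unsatisfiable formulas}
Suppose that (b) fails. On $[-T,T]$ we then have a signal $\tilde g$ with $k'\le(1+1/K)k\le(6+\kappa/\pi)L$ real frequencies, for which $e=(y-\tilde g)\mathbf 1_{[-T,T]}$ has $L^2$ norm $O(\sqrt L/K)$. We derive a contradiction in five steps.

\medskip\noindent\textbf{Step 1: An annihilator with only real zeros.}
Let $\mathcal H\subseteq PW_{3\pi+\kappa}$ be the subspace of functions that vanish at all frequencies of $\tilde g$, and let $\mathcal K$ be its reproducing kernel. The function $3+\kappa/\pi-\mathcal K(x,x)$ is nonnegative. Its integral over $\R$ is the codimension of $\mathcal H$, which is at most $k'$. So the set where $\mathcal K(x,x)<\kappa/(4\pi)$ has measure at most
\[
\frac{k'}{3+3\kappa/(4\pi)}\le2L-\frac{\kappa L}{21}.
\]
Hence the points with $|x|\le(1-\kappa/100)L$ and $\mathcal K(x,x)\ge\kappa/(4\pi)$ form a set of measure at least $\kappa L/40$.

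Let $\chi_x(z)=\sinc^2(\kappa(z-x)/2)$. By Young's inequality, the function $x\mapsto\int|\widehat e|\chi_x$ has $L^2(\R)$ norm $O(\sqrt L/(K\kappa))$. We can therefore fix a point $x$ in the set above with
\begin{equation}\label{eq:local}
\int_\R|\widehat e|\,\chi_x=O(\kappa^{-3/2}/K).
\end{equation}

Let $E=\mathcal K(\cdot,x)/\sqrt{\mathcal K(x,x)}$. It has norm one, so $|E|\le2$ on $\R$. It is real on $\R$, because $\mathcal H$ is closed under $h\mapsto\overline{h(\bar z)}$. All its zeros are real. Indeed, if $z_0$ were a non-real zero, then
\[
E(z)\frac{(z-x)^2}{(z-z_0)(z-\bar z_0)}
\]
would lie in $\mathcal H$ and vanish at $x$. It would thus be orthogonal to $E$, but its inner product with $E$ is positive.

Put $f=E\chi_x$. This function has type $3\pi+2\kappa$ and only real zeros. Moreover,
\begin{equation}\label{eq:f}
\|f\|_{L^2(\R)}\le1,\qquad f(x)=\Omega(\sqrt\kappa),\qquad
|f(z)|=O\bigl((1+\kappa|z-x|)^{-2}\bigr)\ \text{ for }|\Im z|\le1.
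\end{equation}
Let $\varphi$ have type $2\pi+0.99\beta$ and be bounded on $\R$. Then $f\varphi$ has type $T$ and vanishes at the frequencies of $\tilde g$. Fourier inversion gives $\int w\Dcal f\varphi=\frac1{2\pi}\int\widehat e\,f\varphi$. By~\eqref{eq:w}, $\int(1-w)\chi_x=O_*(W16^{-R}+1/L)$. Combining these with~\eqref{eq:poisson} and~\eqref{eq:local}, and taking $c_2$ large, we get
\begin{equation}\label{eq:ann}
|\mu(f\varphi)|\le r^2\sup_\R|\varphi|.
\end{equation}

\medskip\noindent\textbf{Step 2: The values of $f$ at the zeros of $G$.}
Let $\Pi$ be the strip $|\Im z|<1/\kappa$. For $z\in\Pi$, define
\[
b(z)=\frac1{2\pi i}\int_{\partial\Pi}\frac{f(z')}{H(z')}\,\frac{dz'}{z'-z}.
\]
This function is analytic in $\Pi$ and real on $\R$. On $\partial\Pi$ we have $|H|=\Omega(e^{3\pi/\kappa})$, so $f/H$ has $L^2$ norm $O(1)$ there. By Cauchy--Schwarz,
\begin{equation}\label{eq:b}
|b(z)|=O(\kappa^{1/2}),\qquad|b'(z)|=O(\kappa^{3/2})\qquad\text{for }|\Im z|\le1.
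\end{equation}
Shrinking the contour gives
\begin{equation}\label{eq:bres}
b(z)-\sum_l\frac1{2\pi i}\oint_{\Gamma_l}\frac{f(z')}{H(z')}\frac{dz'}{z'-z}=
\begin{cases}0,&z\text{ inside some }\Gamma_l,\\ f(z)/H(z),&z\text{ outside every }\Gamma_l.\end{cases}
\end{equation}
For a zero $\omega$ of $G$, take $\varphi=G(z)/(z-\omega)$, which is $O(1)$ on $\R$. By~\eqref{eq:mu} and~\eqref{eq:bres}, $\mu(f\varphi)=b(\omega)-f(\omega)/H(\omega)$. So~\eqref{eq:ann} and~\eqref{eq:b} yield
\begin{equation}\label{eq:values}
f(\omega_j^\pm)=H(\omega_j^\pm)\bigl(b(j)+O_*(r)\bigr).
\end{equation}

\medskip\noindent\textbf{Step 3: The local shape of $f$.}
Put $A_j=(-1)^jf'''(j)/6=O(1)$ and $B_j=(-1)^jf''(j)/(2r_j)$. Divide the cubic Taylor polynomial of $(-1)^jr_j^{-3}f(j+r_ju)$ by $u^2+\frac13$. The quotient is $A_ju+B_j$. The linear remainder is determined by its values at $u=\pm i/\sqrt3$, which we know from~\eqref{eq:values} and~\eqref{eq:near}. Thus, for $u$ in any fixed disc,
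\begin{equation}\label{eq:shape}
(-1)^jr_j^{-3}f(j+r_ju)=(A_ju+B_j)\bigl(u^2+\tfrac13\bigr)+b(j)\,cu+O_*(r).
\end{equation}
If the term $B_j(u^2+\frac13)$ dominated the others on the circle $|u-i/\sqrt3|=\frac12$, then $f$ would have a non-real zero. Hence
\begin{equation}\label{eq:B}
|B_j|\le O\bigl(|A_j|+|b(j)|\bigr)+O_*(r).
\end{equation}
In particular, $f(j)=O_*(r^3)$ and $f'(j)=O_*(r^2)$. On $\Gamma_j$, the Laurent expansion therefore reads
\begin{equation}\label{eq:laurent}
\frac{f(z)}{S(z)^3}=\frac{r_jB_j}{z-j}+F_j(z)+O_*(r^2),
\end{equation}
where $F_j$ is analytic and $O(1)$ inside $\Gamma_j$, and $F_j(j)=A_j+O_*(r^2)$.

Now let $|\Im z|\le1$ and $\dist(z,\Z)\ge1/4$. By~\eqref{eq:far}, \eqref{eq:laurent}, and~\eqref{eq:f}, the $l$-th integral in~\eqref{eq:bres} is at most
\[
\frac{O_*\bigl(\min\{r,(1+\kappa|l-x|)^{-2}\}\bigr)}{1+|z-l|}
\le\frac{O_*(\sqrt r)}{(1+\kappa|l-x|)(1+|z-l|)}.
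\]
These bounds sum to $O_*(\sqrt r)$, so $f=S^3b+O_*(\sqrt r)$ at such points $z$. By the maximum principle, the same holds on the whole strip $|\Im z|\le1$. Evaluate this at $x$, compare third derivatives at $j$, and use~\eqref{eq:B}. We obtain
\begin{equation}\label{eq:sizes}
|b(x)|=\Omega(\sqrt\kappa),\qquad A_j=b(j)+O_*(\sqrt r),\qquad |A_j|+|B_j|=O(\sqrt\kappa).
\end{equation}

\medskip\noindent\textbf{Step 4: The signs.}
Call $j$ \emph{near} if $|j-x|\le\kappa^{-1/2}$. For near $j$, \eqref{eq:b} and~\eqref{eq:sizes} give $b(j)=b(x)(1+O(\sqrt\kappa))$. Define the real number
\[
\sigma_j=\frac{B_j}{a\,b(j)}=O(1).
\]
After division by $b(j)$, the right side of~\eqref{eq:shape} is $p_{\sigma_j}(u)+O_*(\sqrt r)$. Suppose that $\bigl||\sigma_j|-1\bigr|>\eta$. The roots of $p_{\sigma_j}$ are bounded, so by~\eqref{eq:disc} one of them, $u_0$, has $\Im u_0=\Omega(\eta)$. On the circle $|u-u_0|=\frac12\Im u_0$ we have $|p_{\sigma_j}|=\Omega(\eta^3)$. Rouch\'e's theorem then gives a non-real zero of $f$, which is impossible. So $\bigl||\sigma_j|-1\bigr|\le\eta$ for all near $j$. For all other $j$, set $\sigma_j=1$.

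\medskip\noindent\textbf{Step 5: The spectral gap.}
Let $j_0$ be a multiple of $N$ with $|j_0-x|\le N$. Apply Proposition~\ref{prop:signs}(b) to $(\sigma_{j+j_0})$ and translate back. This gives $\psi$ of type $0.99\beta$ with
\begin{equation}\label{eq:psi}
|\psi(\lambda)|\le\frac{N^3}{1+(\lambda-j_0)^2},\qquad
\Bigl|\sum_j\psi(j)(\alpha_j+\rho_j\sigma_j)\Bigr|\ge\frac12.
\end{equation}
Take $\varphi=G\psi$. On $\Gamma_j$ we have $1/H=S^{-3}(1-V+O_*(r^2))$. Using~\eqref{eq:laurent}, and~\eqref{eq:PL} to sum the errors,
\[
\mu(fG\psi)=\sum_j\frac1{2\pi i}\oint_{\Gamma_j}\frac{f\psi}H\,dz
=\sum_j\psi(j)\bigl(r_jB_j-v^0_jA_j\bigr)+O_*(r^2).
\]
By~\eqref{eq:ann}, the left side is $O_*(r^2)$. Dividing by $ar\,b(x)$ gives
\[
\sum_j\psi(j)\,\frac{\rho_jB_j+a\alpha_jA_j}{a\,b(x)}=O_*(r).
\]
By~\eqref{eq:sizes}, the fraction differs from $\alpha_j+\rho_j\sigma_j$ by $O(N^2\sqrt\kappa)+O_*(\sqrt r)$ for near $j$, and by $O(N^2)$ for the other $j$. The latter indices have $\sum|\psi(j)|=O(N^3\sqrt\kappa)$. Therefore
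\[
\Bigl|\sum_j\psi(j)(\alpha_j+\rho_j\sigma_j)\Bigr|\le O(N^5\sqrt\kappa)+O_*(\sqrt r)=o(1).
\]
This contradicts~\eqref{eq:psi} and completes the proof of Proposition~\ref{prop:red}.\qed

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:red} with $R=K^{\lceil10/\gamma\rceil}$. Then
\[
k^\gamma\ge K^{10},\qquad k^{1-\gamma}\le\min\{k/K,\ R/2\},\qquad \log k=\Theta(\sqrt n\log^2n).
\]
Put $\theta=\sqrt k/K$. For any $h\in\Tcal_{2k}$, Fact~\ref{fact:nik} gives $\|y-h\|_\infty\le k^{O(1)}(\theta+\|y-h\|_2)$. So $k^{O(1)}$ random samples give a test that, with high probability, accepts $h$ if $\|y-h\|_2\le\theta/4$ and rejects it if $\|y-h\|_2\ge\theta$.

Run the assumed algorithm on $y$ with a time limit, and discard its output $\tilde g$ if it has too many terms. Declare the formula satisfiable if the test accepts $0$ or $\tilde g$.

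If the formula is unsatisfiable, both are rejected by Proposition~\ref{prop:red}(b). Suppose it is satisfiable. If $\|y\|_2\le\theta/4$, then $0$ is accepted. Otherwise, the signal $g$ in Proposition~\ref{prop:red}(a) has $1\le\|g\|_2\le2K\sqrt k\le k$, and the noise is at most $2^{-R}\le\exp(-k^{1-\gamma})\|g\|_2$. So with probability $2/3$,
\[
\|y-\tilde g\|_2\le2^{1-R}+2k^{-\gamma}K\sqrt k\le\theta/4.
\]
Since $(\log k)^2/(\log\log k)^4=\Theta(n)$, an algorithm with the excluded running time would contradict ETH.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:fptas} and~\ref{cor:order}]
For large $k$, an algorithm as in Corollary~\ref{cor:fptas} with $\epsilon=\frac12k^{-\gamma/2}$ solves the problem of Theorem~\ref{thm:main} with $\gamma/2$ in place of $\gamma$.

For Corollary~\ref{cor:order}, use the signal $y$ above. If the test accepts $0$, declare the formula satisfiable. Otherwise we may assume $\|y\|_2\ge\theta/4$, and then $\|y\|_\infty\le Kk\le k\|y\|_2$. Since $\theta\ge K^{-2}\|y\|_2\ge k^{-\gamma}\|y\|_2$, the two cases of Proposition~\ref{prop:red} fall into the two cases of the corollary.
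\end{proof}

\section{Proof of the upper bound}\label{sec:upper}
We run Prony's method on derivatives and then move its roots to the real line. The last step is a variant, for complex roots, of the frequency-shifting lemma of~\cite{CCSWb}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $Q=kF/\epsilon$ and $D=-i\,d/dt$. Let $\theta=c'\epsilon/k$ for a small constant $c'$, and let $\delta=Q^{-C'k}$ for a large constant $C'$.

\medskip\noindent\textbf{Step 1: Estimate the derivatives.}
By Facts~\ref{fact:nik} and~\ref{fact:ext} and by~\eqref{eq:PL}, $|g(z)|\le Q^{O(k)}$ for $|z|\le1/F$. For $0\le j<\ell$, sample $y$ at a uniform point of $[2j,2j+1]/(20F\ell)$. With probability $0.99$, all the noise values are $O(\sqrt{F\ell})\|\zeta\|_2$. By Hermite's error formula and the Lagrange formula, the interpolating polynomial differs from $g$ on $|z|\le1/(10F)$ by at most
\[
Q^{O(k)}(2/9)^\ell+2^{O(\ell)}\sqrt{F}\,\|\zeta\|_2.
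\]
Choose $\ell=O(k\log Q)$ large enough, and then choose $C$ large enough. Cauchy's estimate gives $D^lg(0)$ to within $\delta$ for all $l<2k$.

\medskip\noindent\textbf{Step 2: Find an approximate annihilator.}
The $k\times(k+1)$ Hankel matrix of these estimates has a kernel vector whose largest entry has modulus one. Let $P$ be the polynomial with these coefficients. Then $u=P(D)g$ satisfies $|D^lu(0)|\le(k+1)\delta$ for $l<k$. Factor $P=P_1P_2$, where $P_1$ is monic and contains the roots within distance $\theta$ of $[-F,F]$. The normalization of $P$ gives $|P_2|\ge Q^{-O(k)}$ within distance $\theta/2$ of $[-F,F]$.

Let $\Lambda(z)=\prod_j(z-\lambda_j)$, and write $\sum_jc_jP(\lambda_j)/(z-\lambda_j)=U(z)/\Lambda(z)$. Then $U$ is the polynomial part of $\Lambda(z)\sum_{l<k}D^lu(0)z^{-l-1}$, so its coefficients are at most $Q^{O(k)}\delta$. Integrating along the curve at distance $\theta/2$ from $[-F,F]$,
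\[
|P_1(D)g(t)|=\Bigl|\frac1{2\pi i}\oint\frac{U(z)e^{izt}}{\Lambda(z)P_2(z)}\,dz\Bigr|\le Q^{O(k)}\delta,\qquad|t|\le1.
\]
Let $h$ solve $P_1(D)h=0$ with the same initial data as $g$ at $0$. Inverting the first-order factors one at a time gives $\|g-h\|_2\le Q^{O(k)}\delta\le c'\epsilon$.

\medskip\noindent\textbf{Step 3: Move the roots.}
Assign distinct rational numbers to the roots of $P$, counted with multiplicity, each within $\theta$ of the real part of its root. Let $z_0$ be a root of $P_1$ and $\lambda$ its assigned number, so that $|\lambda-z_0|\le2\theta$. The function
\[
h_1(t)=h(t)+i(\lambda-z_0)\int_0^te^{i\lambda(t-s)}h(s)\,ds
\]
satisfies $(D-\lambda)h_1=(D-z_0)h$ and $\|h_1-h\|_2\le2\theta\|h\|_2$. It therefore solves the equation in which the root $z_0$ is replaced by $\lambda$. After at most $k$ such steps, we find that $g$ is within $O(c'\epsilon)\|g\|_2$ of the span of the exponentials with the assigned frequencies.

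By Fact~\ref{fact:nik}, with high probability $k^{O(1)}$ uniform samples preserve all norms in this span up to a factor of two. By Markov's inequality, least squares on these samples has error $O(c'\epsilon\|g\|_2+\|\zeta\|_2)\le\epsilon\|g\|_2$ with probability $0.9$. Every step needs only polynomially many bits of precision.
\end{proof}

\end{document}
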